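\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rt}{{\mathbb R}^3}
\newcommand{\ve}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde p}
\renewcommand{\div}{\operatorname{div}}

\title{An elementary proof of the Landau asymptotics for steady Navier-Stokes flows in 3D exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the theorem of Korolev and \v Sver\'ak on the leading term of small steady exterior flows from the fundamental solution of the Stokes system and one scalar integral inequality.
\end{abstract}

\section{Introduction}

Let $u,p$ be a smooth solution of
\begin{equation}\label{nse}
-\Delta u+\div(u\otimes u)+\nabla p=0,\qquad \div u=0
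\qquad\text{in }\rt\setminus\bar B_{R_0},
\end{equation}
where $B_R=\{|x|<R\}$, and suppose that
\begin{equation}\label{decay}
|u(x)|\le\frac{C_*}{R_0+|x|}\qquad\text{for }|x|>R_0.
\end{equation}
No boundary condition is imposed, and the flux of $u$ through large spheres need not vanish.

The bound \eqref{decay} is critical for the scaling of the equations, and the Stokes system does not give the correct leading term at infinity, see \cite{DG}. That role belongs to the explicit solutions $U^b,P^b$, $b\in\rt$, found by Landau \cite{Landau,LL}. They are smooth away from the origin, homogeneous of degrees $-1$ and $-2$, and satisfy
\begin{equation}\label{landaueq}
-\Delta U^b+\div(U^b\otimes U^b)+\nabla P^b=b\,\delta,\qquad \div U^b=0
\end{equation}
as distributions in $\rt$. To select $b$, write the first equation in \eqref{nse} as $\partial_jT_{ij}=0$, where repeated indices are summed and
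\[
T_{ij}(u,p)=p\,\delta_{ij}+u_iu_j-\partial_iu_j-\partial_ju_i .
\]
The \emph{net force}
\begin{equation}\label{force}
b_i=\int_{\partial B_R}T_{ij}(u,p)\,n_j,\qquad n=x/|x|,
\end{equation}
is then the same for all $R>R_0$. We give a short proof of the following result of Korolev and \v Sver\'ak \cite{KS}.

\begin{Theorem}\label{main}
Given $\alpha\in(1,2)$, there is $\ve=\ve(\alpha)>0$ with the following property. If $u,p$ satisfies \eqref{nse} and \eqref{decay} with $C_*\le\ve$, and $b$ is its net force, then for some constant $p_0$
\begin{align}
u(x)&=U^b(x)+O(|x|^{-\alpha}),\label{asu}\\
p(x)-p_0&=P^b(x)+O(|x|^{-\alpha-1})\label{asp}
\end{align}
as $|x|\to\infty$.
\end{Theorem}

\begin{Remark}
One can take $\ve=(2-\alpha)/10$. This is checked in Remark~\ref{constants}.
\end{Remark}

A version of the theorem follows by combining the expansion of Nazarov and Pileckas \cite{NP} with \v Sver\'ak's classification of homogeneous solutions \cite{Sverak}. The proof in \cite{KS} is more direct. It uses interior regularity to make the derivatives of $u$ and $p$ small, and the Bogovskii operator to extend $u$ to a divergence-free flow in $\rt$ with a small force. A solution with the desired asymptotics is then constructed by a fixed point argument around a regularized Landau solution, and a uniqueness theorem identifies it with the extension. Non-zero outflow requires an additional step.

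Related results were obtained for point singularities in \cite{MT}, for time-periodic flows in \cite{KMT}, and for forces with critical decay in \cite{DI,Aoyama}. The last two papers also go through the construction of small solutions in the whole space. As reported in \cite{SZ}, Jia and \v Sver\'ak have recently reached the endpoint $\alpha=2$, conjectured in \cite{KS}, by a spectral analysis of the linearized system on the sphere. We have not seen that work and do not treat the endpoint.

Our argument estimates the given solution directly. We represent both $u$ and $U^b$ by Stokes potentials and subtract. The terms carrying the net force cancel, and $w=u-U^b$ is left with the inequality
\begin{equation}\label{idea}
|w(x)|\le \frac{C}{|x|^2}+c\,\ve\int_{|y|>R_0}\frac{|w(y)|}{|x-y|^2\,|y|}\,dy ,
\end{equation}
from which \eqref{asu} follows in a few lines. Since \eqref{idea} is linear, \emph{the size of $C$ is irrelevant}. All the errors made in cutting off the solution near the boundary go into $C$, so they need not be small, and the cut-off field need not be divergence-free. This removes the regularity estimates, the Bogovskii operator, the fixed point argument, the uniqueness theorem and the special treatment of the outflow. The pressure is read off from the same representation, without appeal to $L^p$ or Schauder estimates.

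The ingredients have well-known sources. The cancellation of the net forces and the use of the integral \eqref{riesz} are taken from \cite{KS}. Representations like the one in Lemma~\ref{rep} are classical, see \cite{Finn,Galdi}. The equation for the difference of two solutions is also viewed as a linear one, in spaces with power weights, in \cite[Section 5]{Aoyama}. Lemma~\ref{comparison} is an instance of the Phragm\'en-Lindel\"of device, and the pressure is handled like a second derivative of a Newtonian potential, as in \cite[Chapter 4]{GT}.

Section~\ref{prelim} contains the representation formula, Section~\ref{landau} the two facts we need about $U^b$, and Section~\ref{pert} the proof of the theorem.

\section{Preliminaries}\label{prelim}

Replacing $u,p$ by $R_0u(R_0x),R_0^2p(R_0x)$ changes neither $C_*$ nor $b$, and the same scaling leaves $U^b,P^b$ fixed. We therefore take $R_0=1$ and write $\Omega=\{|x|>1\}$. The letter $c$ denotes absolute constants, while $C$ may depend on $\alpha$ and on the solutions at hand.

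If $a<3$, $s<3$ and $a+s>3$, then
\begin{equation}\label{riesz}
\int_{\rt}\frac{dy}{|x-y|^a\,|y|^s}=\kappa(a,s)\,|x|^{3-a-s}\qquad(x\ne0)
\end{equation}
with $\kappa(a,s)<\infty$. Indeed, the three conditions give convergence at $x$, at $0$ and at infinity, and the dependence on $x$ is fixed by rotation and scaling.

The fundamental solution of the Stokes system is
\[
G_{ij}(x)=\frac1{8\pi}\Big(\frac{\delta_{ij}}{|x|}+\frac{x_ix_j}{|x|^3}\Big),
\qquad Q_j(x)=\frac{x_j}{4\pi|x|^3}.
\]
It satisfies
\begin{equation}\label{fund}
-\Delta G_{ij}+\partial_iQ_j=\delta_{ij}\,\delta,\qquad \partial_iG_{ij}=0,
\qquad \div Q=\delta,\qquad \Delta Q=\nabla\delta .
\end{equation}
For a smooth tensor field $F$ in $\rt$ with $F=O(|x|^{-2})$ we set
\[
V_i[F]=-(\partial_kG_{ij})*F_{jk},\qquad \Pi[F]=-\partial_k(Q_j*F_{jk}).
\]
Both kernels are bounded by $c|x|^{-2}$, so by \eqref{riesz} both convolutions converge absolutely and are $O(|x|^{-1})$. In the sense of distributions,
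\begin{equation}\label{potentials}
-\Delta V[F]+\nabla\Pi[F]=-\div F,\qquad \div V[F]=0 .
\end{equation}
This follows from \eqref{fund} when $F$ has compact support, and in general by truncation and dominated convergence.

The distribution $\partial_kQ_j$ equals $\frac13\delta_{jk}\delta$ plus the principal value of the pointwise derivative, and the latter has mean zero on spheres about the origin. Hence, for any ball $D$ centered at $x$,
\begin{equation}\label{pv}
\Pi[F](x)=-\tfrac13F_{jj}(x)-\int_{\rt}\partial_kQ_j(x-y)\big(F_{jk}(y)-F_{jk}(x)\mathbf 1_D(y)\big)\,dy .
\end{equation}

Fix a smooth function $\chi\colon\rt\to[0,1]$ with $\chi=0$ in $B_{3/2}$ and $\chi=1$ outside $B_2$. Products with $\chi$ are extended by zero to $\rt$. The next lemma assumes no smallness and no bound on $\nabla u$ or $p$.

\begin{Lemma}\label{rep}
Let $u,p$ solve \eqref{nse} in $\Omega$, with net force $b$ and $u=O(|x|^{-1})$. Then there is a constant $p_0$ such that for $|x|\ge3$
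\begin{align}
u&=Gb+V[\chi^2u\otimes u]+h,\label{repu}\\
p&=p_0+Q\cdot b+\Pi[\chi^2u\otimes u]+O(|x|^{-3}),\label{repp}
\end{align}
where $|h|\le C|x|^{-2}$ and $|\nabla h|\le C|x|^{-3}$.
\end{Lemma}

\begin{proof}[\rm\bf Proof]
Put $\tu=\chi u$, $\tp=\chi p$, $f=\div T(\tu,\tp)$ and $g=\div\tu$. Then $f$ and $g$ are smooth and supported in $\bar B_2$, and $\int f=b$ by the divergence theorem. The definition of $f$ reads
\[
-\Delta\tu+\nabla(\tp-g)=f-\div(\tu\otimes\tu).
\]
By \eqref{fund} and \eqref{potentials}, the pair
\begin{align*}
z&=\tu-G*f-Q*g-V[\tu\otimes\tu],\\
\sigma&=\tp-2g-Q_j*f_j-\Pi[\tu\otimes\tu]
\end{align*}
satisfies $\Delta z=\nabla\sigma$ and $\div z=0$ in $\rt$. Thus $\Delta\sigma=0$ and $\Delta^2z=0$. Since $z$ is bounded, its Fourier transform is supported at the origin, so $z$ is a polynomial. As $z\to0$ at infinity, we get $z=0$, and $\sigma$ is a constant $p_0$.

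This gives \eqref{repu} with
\[
h(x)=\int_{B_2}\big(G(x-y)-G(x)\big)f(y)\,dy+\int_{B_2}Q(x-y)\,g(y)\,dy,
\]
and \eqref{repp} with the remainder $\int_{B_2}(Q(x-y)-Q(x))\cdot f(y)\,dy$. The stated bounds follow from the mean value theorem and the homogeneity of $G$ and $Q$.
\end{proof}

\section{The Landau Solutions}\label{landau}

We quote Landau's formulae from \cite[\S23]{LL}. Let $b\neq0$, let $r=|x|$, and let $\theta$ be the angle between $x$ and $b$. Then
\begin{equation}\label{formula}
U^b=\frac{2}{r(A-\cos\theta)}
\Big[\Big(2\cos\theta-\frac{\sin^2\theta}{A-\cos\theta}\Big)e_r-\sin\theta\;e_\theta\Big],
\end{equation}
where $A>1$ is determined by
\[
\frac{|b|}{16\pi}=A+\frac{A^2}2\log\frac{A-1}{A+1}+\frac{4A}{3(A^2-1)}
=\sum_{k\ge1}\Big(\frac43-\frac1{2k+1}\Big)A^{1-2k}.
\]
For $b=0$ both $U^b$ and $P^b$ vanish. The formula for $P^b$ will not be needed.

We use two facts. First, \emph{$U^b$ is small when $b$ is small}. The series shows that $A\ge16\pi/|b|$. If $0<|b|\le8\pi$, then $A\ge2$, the vector in square brackets in \eqref{formula} has length at most $\sqrt5$, and
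\begin{equation}\label{Usmall}
|x|\,|U^b(x)|\le\frac5{A-1}\le c\,|b| .
\end{equation}

Second, \emph{the net force of $U^b,P^b$ is $b$}. Indeed, \eqref{landaueq} says that $T=T(U^b,P^b)$ satisfies $\div T=b\,\delta$, and testing with $1-\chi$ gives
\[
b=\int_{B_3}T\,\nabla\chi=\int_{B_3}\div(\chi T)=\int_{\partial B_3}Tn .
\]

\section{Perturbation Analysis}\label{pert}

Fix $\alpha\in(1,2)$ and let $K=\max\{\kappa(2,2),\,\kappa(2,1+\alpha)\}$.

\begin{Lemma}\label{comparison}
Let $0\le\eta<1/K$ and $C_0\ge0$. Let $\phi\ge0$ be continuous in $\Omega$, with $|x|\phi(x)$ bounded and
\begin{equation}\label{ineq}
\phi(x)\le\frac{C_0}{|x|^{\alpha}}+\eta\int_\Omega\frac{\phi(y)}{|x-y|^2\,|y|}\,dy
\qquad\text{in }\Omega.
\end{equation}
Then $\phi(x)\le C_0(1-\eta K)^{-1}|x|^{-\alpha}$ in $\Omega$.
\end{Lemma}

\begin{proof}[\rm\bf Proof]
For $\tau>0$ let $m(x)=|x|^{-\alpha}+\tau|x|^{-1}$. Then $M=\sup_\Omega\phi/m$ is finite. Inserting $\phi\le Mm$ in the integral and using \eqref{riesz}, we obtain $\phi\le(C_0+\eta KM)\,m$. Hence $M\le C_0+\eta KM$, so that $\phi\le C_0(1-\eta K)^{-1}m$. Now let $\tau\to0$.
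\end{proof}

\begin{proof}[\rm\bf Proof of Theorem~\ref{main}]
We have $|u|\le\ve/|x|$ in $\Omega$, and we may assume $\ve\le1$. By \eqref{repu} and \eqref{riesz},
\[
\frac{|b|}{8\pi|x|}\le|G(x)b|\le\frac{\ve+c\,\ve^2}{|x|}+\frac{C}{|x|^2}\qquad(|x|\ge3).
\]
Multiplying by $|x|$ and letting $|x|\to\infty$ gives $|b|\le c\,\ve$. For small $\ve$, therefore, $U=U^b$ satisfies $|U|\le c\,\ve/|x|$ by \eqref{Usmall}.

\smallskip
\emph{The velocity.} Set
\[
w=u-U,\qquad F=\chi^2(u\otimes u-U\otimes U)=\chi^2(u\otimes w+w\otimes U),
\]
so that $|F|\le c\,\ve|w|/|x|$ in $\Omega$. Apply Lemma~\ref{rep} to $u,p$ and to $U^b,P^b$, and subtract. The net forces agree, so for $|x|\ge3$ and some constant $p_0$
\begin{equation}\label{difference}
w=V[F]+h,\qquad p-p_0-P^b=\Pi[F]+O(|x|^{-3}),
\end{equation}
where again $|h|\le C|x|^{-2}$ and $|\nabla h|\le C|x|^{-3}$. Thus $\phi=|w|$ satisfies \eqref{ineq} for $|x|\ge3$, with $\eta=c\,\ve$ and some $C_0$. Since $|x|\,|w|$ is bounded in $\Omega$, we can increase $C_0$ to cover $1<|x|<3$ as well. Choose $\ve$ so small that $\eta K<1$. Lemma~\ref{comparison} then gives $|w|\le C|x|^{-\alpha}$, which is \eqref{asu}.

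\smallskip
\emph{The pressure.} We now know that $|F(y)|\le C|y|^{-1-\alpha}$ in $\rt$. By \eqref{difference}, it remains to prove the same decay for $\Pi[F]$. Let $R=|x|\ge6$, and let $D$ be the ball of radius $R/2$ about $x$. To use \eqref{pv} we need a modulus of continuity for $F$ in $D$. For non-zero $z,z'$ we have
\[
|\nabla G(z')-\nabla G(z)|\le c\,|z'-z|^{1/2}\big(|z|^{-5/2}+|z'|^{-5/2}\big).
\]
(Assume $|z|\le|z'|$. Use the mean value theorem if $|z'-z|\le|z|/2$, and otherwise bound the left side by $c|z|^{-2}$.) Insert this in $w=V[F]+h$, and use \eqref{riesz} with $a=\frac52$, $s=1+\alpha$ together with the bound for $\nabla h$. The result is
\[
|w(x')-w(x)|\le C\,(|x'-x|/R)^{1/2}\,R^{-\alpha}\qquad\text{for }x'\in D .
\]
In $D$ we have $F=w\otimes w+U\otimes w+w\otimes U$, with $|w|\le CR^{-\alpha}$ and, by homogeneity, $|U|+R|\nabla U|\le C/R$. Consequently, for $y\in D$,
\[
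|F(y)-F(x)\mathbf 1_D(y)|\le C\,(|x-y|/R)^{1/2}\,|y|^{-1-\alpha}.
\]
The same inequality holds for $y\notin D$, because there $|x-y|\ge R/2$. Since $|\nabla Q(z)|\le c|z|^{-3}$, formulae \eqref{pv} and \eqref{riesz} yield
\[
|\Pi[F](x)|\le CR^{-1-\alpha}+CR^{-1/2}\int_{\rt}\frac{dy}{|x-y|^{5/2}\,|y|^{1+\alpha}}
\le CR^{-1-\alpha}.
\]
This proves \eqref{asp}.
\end{proof}

\begin{Remark}\label{constants}
The constants that determine $\ve$ can be evaluated. For $1\le\gamma<2$, integrate over spheres, substitute $r\to1/r$ on $(1,\infty)$ and expand the logarithm:
\[
\kappa(2,1+\gamma)=2\pi\int_0^\infty r^{-\gamma}\log\frac{1+r}{|1-r|}\,dr
=\sum_{n=1,3,5,\dots}\frac{8\pi}{n^2-(\gamma-1)^2}\le\frac{\pi^3}{\gamma(2-\gamma)} .
\]
Hence $\kappa(2,2)=\pi^3$ and $K\le\pi^3/(2-\alpha)$. Next, for symmetric $F$ and $e=z/|z|$,
\[
\partial_kG_{ij}(z)F_{jk}=\frac{e_i}{8\pi|z|^2}\,(\delta_{jk}-3e_je_k)F_{jk}.
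\]
The matrix $I-3e\otimes e$ has norm $2$. For $F=u\otimes u-U\otimes U$ this vector therefore has length at most $|u+U|\,|u-U|/(4\pi|z|^2)$.

Now let $\ve=(2-\alpha)/10$. On the ray through $b$ we have $G(x)b=b/(4\pi|x|)$. The first step of the proof, with the last bound applied to $u\otimes u$, gives $|b|\le4\pi\ve+\pi^3\ve^2\le5\pi\ve$. If $b\ne0$, then $A\ge16/(5\ve)$, and so in all cases $|U^b|\le2\ve/|x|$ by \eqref{Usmall}. Thus \eqref{ineq} holds with $\eta=3\ve/(4\pi)$, and $\eta K\le3\pi^2/40<1$, as required.
\end{Remark}

\end{document}
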